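# Green–Lazarsfeld sets of arbitrary rank and nilpotent covers of Kähler manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a nilpotent quotient of the fundamental group of a compact Kähler manifold $X$. We describe the cohomology jump loci of $X$ for the irreducible representations of $G$ of all ranks at once. In each degree, finitely many finite-image representations of subgroups of $G$ determine the dimension of the cohomology up to a bounded factor. In particular they determine exactly when it vanishes. The subgroups come from analytic subsets of $X$, and they need not be normal. As a corollary we obtain the order of growth of the Betti numbers in nilpotent towers of covers.

---

Throughout, $X$ is a connected compact Kähler manifold and $G$ is a nilpotent quotient of $\pi_1(X)$. A subgroup $\Gamma\subseteq G$ of finite index defines a finite cover $X_\Gamma$. Fix a degree $i$. We will find finitely many subgroups $N_j\subseteq G$ such that, for all sufficiently small normal $\Gamma$, the Betti number $b_i(X_\Gamma)$ agrees with $\sum_j[G:N_j\Gamma]$ up to a bounded factor.

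This comes from a structure theorem for cohomology with local coefficients. Representations are complex and finite-dimensional, and we identify them with local systems.

A *pair* $(N,W)$ consists of a subgroup $N\subseteq G$ and an irreducible representation $W$ of $N$. It is *torsion* if $W$ has finite image. It is *geometric* if $N$ is the image $N_E$ of $\pi_1(E)$ for some connected closed analytic subset $E\subseteq X$. Let $\Sigma(N,W)$ be the set of irreducible representations of $G$ whose restriction to $N$ contains $W$. For a finite set $\Pi$ of pairs put
$$\mu_\Pi(V)=\sum_{(N,W)\in\Pi}\dim\operatorname{Hom}_N(W,V).$$
We write $u\asymp v$ if $c^{-1}v\le u\le cv$ for a constant $c>0$ depending only on $X$, $G$ and $i$.

**Theorem 1.** *There is a finite set $\Pi$ of geometric torsion pairs such that*
$$\dim H^i(X,V)\asymp\mu_\Pi(V)$$
*for all semisimple representations $V$ of $G$. In particular, the set of irreducible $V$ with $H^i(X,V)\neq0$ is the finite union $\bigcup_\Pi\Sigma(N,W)$.*

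The jump above the generic value has the same description. Let $\beta_i$ be the dimension of $H^i(X,\mathbb C_\varrho)$ for a general character $\varrho$ of $H_1(X,\mathbb Z)/\text{torsion}$.

**Theorem 2.** *Suppose that $G$ is torsion-free and $b_1(G)=b_1(X)$. There is a finite set $\Pi$ of geometric torsion pairs, whose subgroups are all infinite, such that for all semisimple $V$*
$$\dim H^i(X,V)-\beta_i\dim V\asymp\mu_\Pi(V).$$

**Corollary.** *There are finitely many subgroups $N_j$ and a subgroup $\Gamma_0$ of finite index such that*
$$b_i(X_\Gamma)\asymp\sum_j[G:N_j\Gamma]$$
*for all normal subgroups $\Gamma$ of finite index in $G$ that lie in $\Gamma_0$. Under the hypotheses of Theorem 2, the same is true of $b_i(X_\Gamma)-\beta_i[G:\Gamma]$, with infinite subgroups $N_j$.*

*Proof.* Subgroups of $G$ are closed in the profinite topology. So we may choose $\Gamma_0$ with $N\cap\Gamma_0\subseteq\ker W$ for all $(N,W)\in\Pi$. The multiplicity of $W$ in $V=\mathbb C[G/\Gamma]$ is then $[G:N\Gamma]\dim W$. ∎

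When multiplicities are measured relative to the rank, the loci themselves can be described exactly. For real $m>0$, let $\Sigma^i_m$ be the set of irreducible representations $V$ of $G$ with $\dim H^i(X,V)\ge m\dim V$.

**Theorem 3.** *$\Sigma^i_m$ is a finite union of sets $\Sigma(N,W)$, where $(N,W)$ is a torsion pair and $N$ is normal in $G$.*

For $G=H_1(X,\mathbb Z)$, Theorem 3 says that the rank one jump loci are finite unions of torsion translates of subtori. Arapura [A, Theorem 1] proved this with unitary translates, after the work of Green and Lazarsfeld [GL]. The torsion property is due to Simpson [Si] in the projective case and to Wang [W] in general, and we use Wang's theorem below. There are extensions to open manifolds [BW2]. In higher rank, the germs of the loci are studied in [DP] and [BW1], and Tran [T] has described the components in rank two on projective varieties. Each of these results concerns a fixed rank. Applying the rank one theorem to finite covers of $X$ gives a separate answer for each cover. The point of Theorems 1–3 is that one finite list serves for all ranks.

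Subgroups that are not normal are unavoidable in Theorem 1. Let $D$ be a curve of genus two and let $H$ be an integral Heisenberg quotient of $\pi_1(D)$. Take $G=H^3$, and let $X$ be the blow-up of $D^3$ along the small diagonal. Let $q$ be an odd prime and $\zeta$ a primitive $q$th root of unity. Choose $q$-dimensional irreducible representations $V_1,V_2,V_3$ of $H$ with central characters $\zeta,\zeta,\zeta^{-2}$. For $V=V_1\boxtimes V_2\boxtimes V_3$ the blow-up formula gives
$$H^2(X,V)=(V_1\otimes V_2\otimes V_3)^H.$$
This tensor product is a sum of $q^2$ characters, each with multiplicity $q$. After twisting $V_1$ we get $\dim H^2(X,V)=(\dim V)^{1/3}$. For a normal subgroup $N$, on the other hand, Clifford's theorem makes $\dim\operatorname{Hom}_N(W,V)$ either zero or a fixed multiple of $\dim V$.

The sharpest conceivable form of Theorem 1 is an identity $\dim H^i(X,V)=\sum_jc_j\dim\operatorname{Hom}_{N_j}(W_j,V)$ with rational constants $c_j$. For abelian $G$ this follows from [W] by inclusion and exclusion. We have neither proved nor disproved it for general nilpotent $G$.

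We begin the proofs with some algebra, valid for any finitely generated nilpotent group $G$. The ring $R=\mathbb CG$ is noetherian of finite global dimension. A *module* means a finitely generated right $R$-module. Every irreducible representation has the form $V^0\otimes\varrho$, where $V^0$ has finite image and $\varrho$ is a character of $G^{\rm ab}/\text{torsion}$ [LM, Theorem 6.6]. Hence restrictions and tensor products of semisimple representations are semisimple.

Let $\operatorname{Supp}M$ be the set of irreducible $V$ with $M\otimes_RV\ne0$, and call $M$ *null* if this set is empty. Robinson [R, Theorem A] proved that a noetherian $\mathbb CG$-module $L$ with $H_0(G,L)=0$ has $H_p(G,L)=0$ for all $p$. By Poincaré duality its cohomology vanishes too. Since $\operatorname{Tor}^R_p(M,V)=H_p(G,M\otimes_{\mathbb C}V)$, all these Tor groups vanish when $V\notin\operatorname{Supp}M$. This has two consequences.

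- **(S1)** The support of an extension is the union of the supports of the submodule and the quotient.
- **(S2)** Let $C$ be a bounded complex with finitely generated cohomology. Then $H^l(C\otimes^L_RV)=0$ for all $l\ge k$ if and only if $V\notin\operatorname{Supp}H^l(C)$ for all $l\ge k$.

Call $V\in\operatorname{Supp}M$ *isolated* if $1$ is an isolated point of the closed set of characters $\varrho$ with $V\otimes\varrho\in\operatorname{Supp}M$.

**Lemma 1.** *If $V$ is isolated in $\operatorname{Supp}M$, then $M$ contains $V^\vee$. If every point of $\operatorname{Supp}M$ is isolated, then $M$ has a finite-dimensional submodule with null quotient.*

*Proof.* Let $L=M\otimes_{\mathbb C}V$, let $J$ be the augmentation ideal, and put $\hat L=\varprojlim L/J^nL$. The trivial character is isolated among the $\varrho$ with $H_0(G,L\otimes\varrho)\ne0$. We claim that this forces $\dim\hat L<\infty$.

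The claim is clear for abelian $G$. In general we use induction on the length of a $G$-central series of $[G,G]$ with cyclic factors. Let $z$ generate the first term and put $u=z-1$. By induction applied to $L/uL$, the space $\hat L/u\hat L$ is finite-dimensional. So $\hat L$ is a finitely generated $\mathbb C[[u]]$-module, say of rank $r$. Since $z$ is a product of commutators, its determinant $(1+u)^r$ on $\hat L[1/u]$ equals $1$. Thus $r=0$, which proves the claim.

Therefore $L'=J^nL$ satisfies $JL'=L'$ for large $n$, and so $H^1(G,L')=0$. The nonzero unipotent representation $L/L'$ has a nonzero invariant vector, which lifts to an invariant vector of $L$. This is an embedding $V^\vee\to M$.

For the second statement, apply the first to the quotient of $M$ by its largest finite-dimensional submodule. ∎

Put $I(N,W)=W^\vee\otimes_{\mathbb CN}R$. Let $\mathcal S(\Pi)$ be the smallest class of modules that is closed under subquotients and extensions and contains the null modules and the $I(N,W)$ for $(N,W)\in\Pi$. Induction from a subgroup preserves membership in $\mathcal S(\Pi)$.

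**Lemma 2.** *For $M\in\mathcal S(\Pi)$ and $p\ge0$, there is a constant $c$ such that $\dim\operatorname{Tor}_p^R(M,V)\le c\,\mu_\Pi(V)$ for all semisimple $V$.*

*Proof.* We first show that every nonzero subquotient $M'/M''$ of $I=I(N,W)$ contains $W^\vee$ as an $N$-submodule. Use induction on the length of a subnormal chain from $N$ to $G$; the case $N=G$ is clear. Let $G_1$ be the last proper term of the chain, and put $I_1=W^\vee\otimes_{\mathbb CN}\mathbb CG_1$. Then $I$ is a direct sum of $G_1$-submodules $I_1g_1,I_1g_2,\dots$. Take the least $s$ with
$$M'\cap(I_1g_1+\dots+I_1g_s)\not\subseteq M''.$$
The image of this intersection in $M'/M''$ is a nonzero subquotient of $I_1g_s$. Multiply by $g_s^{-1}$ and apply the induction hypothesis.

By the ascending chain condition, each $M\in\mathcal S(\Pi)$ now has a finite filtration whose factors are null or are quotients $I/M''$. Nontrivial irreducible representations of $N$ have no homology, so
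$$\operatorname{Tor}_p^R(I,V)=H_p(N,\mathbb C)\otimes\operatorname{Hom}_N(W,V).$$
The lemma follows by induction on $p$ from the exact sequences $\operatorname{Tor}_p(I,V)\to\operatorname{Tor}_p(I/M'',V)\to\operatorname{Tor}_{p-1}(M'',V)$. ∎

We next use Hodge theory to control the groups $N_E$. In proving Theorem 1 we may replace $G$ by the image of $\pi_1(X)$ in $G\times H_1(X,\mathbb Z)$. Indeed, a pair for the larger group either descends to the original group or contributes nothing to its representations. So we assume $b_1(G)=b_1(X)$ until the proof of Theorem 3.

The following lemma is in the spirit of Katzarkov's theorem on nilpotent covers [K]. Its proof uses the gauge of Goldman and Millson [GoM].

**Lemma 3.** *Let $E\subseteq X$ be a connected closed analytic subset. The image of $H_1(E,\mathbb R)$ in $H_1(X,\mathbb R)$ is the tangent space of a subtorus of $\operatorname{Alb}(X)$, and $E$ maps into a coset of this subtorus. Moreover, $N_E^{\rm ab}\otimes\mathbb R\to H_1(X,\mathbb R)$ is injective.*

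*Proof.* Let $\nu:\tilde E\to E$ be a resolution. It is a topological quotient map, so a locally defined function on $E$ is locally constant if its pullback is.

A real harmonic $1$-form without periods on $E$ has a pluriharmonic primitive on $\tilde E$. By the maximum principle the form vanishes on $\tilde E$, and hence so does its $(1,0)$ part. The annihilator of $H_1(E,\mathbb R)$ is therefore a complex subspace, and it is rational. This proves the first sentence.

Let $\mathfrak g$ be the real Malcev algebra of $G$, with lower central series $\mathfrak g_k$. Choose a flat $\mathfrak g$-valued connection form $\alpha$ on $X$ with the given holonomy. If $d^c\alpha$ has values in $\mathfrak g_k$, then $dd^c\alpha=[d^c\alpha,\alpha]$ has values in $\mathfrak g_{k+1}$. By the $dd^c$-lemma, a gauge transformation with values in $\exp\mathfrak g_k$ makes $d^c\alpha$ vanish modulo $\mathfrak g_{k+1}$. We can thus arrange that $d^c\alpha=0$. Then $\alpha=\alpha_0+d^cu$, with $\alpha_0$ harmonic and $u$ a $\mathfrak g$-valued function.

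Take the base point on $E$. Let $\mathfrak m$ be the subalgebra generated by the values of $\nu^*\alpha$. It contains the Malcev algebra $\mathfrak n$ of $N_E$. Let $\lambda$ be a linear form on $\mathfrak g$ that kills $[\mathfrak m,\mathfrak m]$. Then $\nu^*\lambda(\alpha)$ is closed, so $\nu^*\lambda(u)$ is pluriharmonic and hence locally constant. Consequently
$$\nu^*\lambda(\alpha)=\nu^*\lambda(\alpha_0),$$
and the homomorphism $N_E\to\mathbb R$ defined by $\lambda$ is given by the periods of the harmonic form $\lambda(\alpha_0)$.

Suppose that $\mathfrak n\ne\mathfrak m$. Since $\mathfrak m$ is nilpotent, we can choose such a $\lambda$ that kills $\mathfrak n$ but not $\mathfrak m$. Then $\lambda(\alpha_0)$ has no periods on $E$, so $\nu^*\lambda(\alpha)=0$. This contradicts the definition of $\mathfrak m$. Hence $\mathfrak n=\mathfrak m$, and every homomorphism $N_E\to\mathbb R$ extends to $\pi_1(X)$. ∎

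Passing to a finite cover of the subtorus, we obtain a holomorphic map $a_E:E\to A_E$ to a compact torus with
$$H_1(A_E,\mathbb Z)=N_E^{\rm ab}/\text{torsion}.$$
For $F\subseteq E$, the restriction of $a_E$ factors through a finite map $A_F\to A_E$. If $a_E(F)$ is a point, then $N_F$ is finite.

We also need two facts from Morse theory. Our complexes of sheaves are bounded and constructible for a complex Whitney stratification with connected strata. Their stalk cohomology is finitely generated over the coefficient ring, which may be a group ring as above. We use the middle perversity and the standard properties of vanishing cycles and Morse data [GM], [Sch]. In particular, vanishing cycles commute with proper direct images, perverse cohomology, change of coefficients, and tensor products with local systems.

Let $\eta$ be a holomorphic $1$-form on a torus, and let $h$ be its local primitive vanishing at $y$. We write
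$$\phi_{\eta,y}Q=(\phi_hQ)_y=(R\Gamma_{\{\operatorname{Re}h\ge0\}}Q)_y.$$
Given a stratification, let $Z(\eta)$ be the closed analytic set of points at which $\eta$ vanishes on the tangent space of the stratum. Then $\phi_{\eta,y}Q=0$ for $y\notin Z(\eta)$. Call $\eta$ *integral* if the class $\xi$ of $\operatorname{Re}\eta$ is integral. In that case $t^\xi$ denotes the corresponding rank one local system over $\mathbb C((t))$.

The first fact is a form of circle-valued Morse theory; compare [LMW].

**Lemma 4.** *Let $Q$ be a complex of sheaves of $\mathbb C[[t]]$-modules on a compact torus $\bar A$, and put $Q_0=Q\otimes^L_{\mathbb C[[t]]}\mathbb C$. Let $\eta\neq0$ be integral, and suppose that $\phi_{\eta,y}Q_0=0$ for all but finitely many $y$.*

(a) *If all $\phi_{\eta,y}Q_0$ lie in degrees $\le0$, then $H^p(\bar A,Q\otimes t^\xi)=0$ for $p>0$.*

(b) *If they all lie in degree $0$, then $H^*(\bar A,Q\otimes t^\xi)$ is concentrated in degree $0$ and has dimension $\sum_y\dim\phi_{\eta,y}Q_0$.*

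*Proof.* Integrate $\operatorname{Re}\eta$ to a map $g:\bar A\to\mathbb R/\mathbb Z$. Cut the circle at a point that is not the image of an exceptional $y$. This gives an interval, with restriction maps $r_0,r_1$ from $R\Gamma([0,1],Rg_*Q)$ to the stalk at the cut. For a suitable orientation, $R\Gamma(\bar A,Q\otimes t^\xi)=D[1/t]$, where $D$ is the cocone of $r_0-tr_1$.

The complex $D$ is perfect over $\mathbb C[[t]]$. Its reduction modulo $t$ is $R\Gamma([0,1],\{0\};Rg_*Q_0)$, an iterated extension of the $\phi_{\eta,y}Q_0$. Both statements follow from Nakayama's lemma. ∎

The second fact refines the Andreotti–Frankel argument.

**Lemma 5.** *Let $\bar A$ be a stratified compact torus of positive dimension, with universal cover $\pi:\mathbb C^n\to\bar A$. Let $\mathcal Q$ be a perverse sheaf of $R$-modules on $\bar A$. Assume that, as a complex of sheaves of vector spaces, it has the form $\pi_!\mathcal Q'$. Then $H^p(\bar A,\mathcal Q)=0$ for $p<0$.*

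*Moreover, for $\eta$ outside a proper algebraic subset of the space of $1$-forms, $Z(\eta)$ is finite, and $H^0(\bar A,\mathcal Q)$ can be built from the modules $\phi_{\eta,y}\mathcal Q$ by subquotients and extensions.*

*Proof.* The counit $\pi_!\pi^*\mathcal Q\to\mathcal Q$ is $R$-linear, and the hypothesis splits it over $\mathbb C$. So $H^p(\bar A,\mathcal Q)$ is a quotient of $H^p_c(\mathbb C^n,\pi^*\mathcal Q)$. Being finitely generated, it is a quotient of $H_c^p(U,\pi^*\mathcal Q)$ for a large ball $U$.

For a general center $z_0$, the function $\psi=|z-z_0|^2$ is a stratified Morse function. Thus $R\Gamma_c(U,\pi^*\mathcal Q)$ is an iterated extension of contributions from its critical points. A critical point $x$ on a stratum $S$ contributes the normal Morse module of $S$, placed in degree $\lambda-\dim S$. Here $\lambda$ is the number of positive eigenvalues of the Hessian of $\psi|_S$.

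Write $\psi(z)=\psi(x)+\operatorname{Re}h(z)+|z-x|^2$ with $h$ affine and holomorphic. If the complex Hessian of $h|_S$ at $x$ has rank $r$, then $\lambda\ge2\dim S-r$. So there are no contributions in negative degrees. A contribution in degree $0$ requires $r=\dim S$, and then the conormal bundle of $S$ dominates the space of $1$-forms.

Every conormal bundle has the same dimension as the space of $1$-forms. Hence, for general $\eta$, the set $Z(\eta)$ is finite, and each dominating stratum contains a point $y$ that is a Morse critical point for the primitive of $\eta$. At such a point, $\phi_{\eta,y}\mathcal Q$ is the normal Morse module of the stratum. The excluded forms lie in a proper analytic cone, which is algebraic. ∎

Finally, let $P$ be a perverse sheaf of finite-dimensional vector spaces on a torus, with Betti numbers $h^l$ and Euler characteristic $e$. Near the trivial character, the cohomology of the twists of $P$ is computed by a minimal complex of free modules of ranks $h^l$ over the local ring. This complex and its dual are exact in negative degrees [BSS, Proposition 2.7].

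If the differential out of a degree $k\ge0$ vanishes, then the dual of the part in degrees $>k$ is bounded, minimal and exact, hence zero. Also, $h^0-e$ is the sum of the ranks of the differentials into and out of degree $0$. Therefore:

- **(P1)** If $l\ge k\ge0$ and $h^l\neq0$, then $h^k\ne0$.
- **(P2)** $0\le h^0-e\le h^{-1}+h^1$, and $h^0-e>0$ if $h^1\ne0$.

We can now formulate the statement to be proved by induction. Fix a connected closed analytic subset $E\subseteq X$, a constructible complex $K$ of vector spaces on $E$, and an integer $j$. Write $N=N_E$, $R=\mathbb CN$, and $a:E\to A$ for $a_E$. For a representation $V$ of $N$ put
$$P(V)={}^pH^jRa_*(K\otimes V).$$
Let $h^l(V)$ and $e(V)$ be its Betti numbers and Euler characteristic. Taking the bimodule $R$ in place of $V$ gives a perverse sheaf $\mathcal P$ of right $R$-modules. Put $C=R\Gamma(A,\mathcal P)$. We claim that
$$C\otimes_R^LV=R\Gamma(A,P(V)).\tag{1}$$

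To see this, let $T$ be the torsion subgroup of $N$, which is finite. By Lemma 3, the monodromy on each component of a fiber of $a$ lies in $T$. So, locally on $A$, the complex $Ra_*(K\otimes R)$ is induced from a complex of $\mathbb CT$-modules. Since $\mathbb CT$ is semisimple, the perverse truncations of $Ra_*(K\otimes R)$ commute with $\otimes_R^LV$. This gives (1).

**Proposition.** *For each $k\ge0$ there is a finite set $\Pi$ of pairs $(N_F,W)$, with $F\subseteq E$ connected and analytic, such that:*

(a) *$H^l(C)\in\mathcal S(\Pi)$ for all $l\ge k$.*

(b) *$\dim\operatorname{Hom}_{N_F}(W,V)\le h^k(V)$ for each pair in $\Pi$ and each semisimple $V$. If $k\ge1$, this multiplicity is also at most $h^0(V)-e(V)$.*

*Consequently $h^k(V)$ and $\mu_\Pi(V)$ are bounded by constant multiples of each other.*

Passing to quotient tori, as we do below, is a device familiar from [KW] and [Sn]. The use of a valuation at infinity on a curve of characters is suggested by [D].

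*Proof.* The last sentence follows from (a), (b), (1) and Lemma 2, since $h^k(V)\le\sum_p\dim\operatorname{Tor}_p(H^{k+p}(C),V)$. We prove (a) and (b) by induction on $\dim A$. When $\dim A=0$, the set $\mathcal B$ defined below is empty and the same argument applies.

*Step 1: a finite set of subtori.* Stratify $E$ and $A$ so that $K$ is constructible and $a$ maps strata submersively onto strata. If $h$ is a local primitive of a form $\omega$ on $A$, then $\phi_{h\circ a}K$ is supported over $Z(\omega)$.

By the first part of Lemma 3, applied to subsets of $A$, the image of $H_1(Z(\omega),\mathbb R)$ is tangent to a subtorus $B(\omega)$, and $Z(\omega)$ lies in finitely many cosets of it. Local primitives of $\omega$ are locally constant on $Z(\omega)$. Hence $\omega$ descends to $A/B(\omega)$, and $B(\omega)\ne A$ if $\omega\ne0$.

The sets $Z(\omega)$ with $\omega\neq0$ are the fibers of a map from a compact analytic space to the projective space of $1$-forms. This map is topologically locally trivial over each of finitely many connected strata. So the set $\mathcal B=\{B(\omega):\omega\ne0\}$ is finite.

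For $B\in\mathcal B$, let $f:A\to\bar A=A/B$ be the projection, and put $\mathcal Q^l_B={}^pH^lRf_*\mathcal P$. Stratify $\bar A$ compatibly with $f$, so that $f(Z(f^*\eta))\subseteq Z(\eta)$ for all $\eta$.

The $N$-cover of $E$ factors through the pullback of the universal cover of $\bar A$. Thus $\mathcal Q^l_B$ satisfies the hypothesis of Lemma 5. In particular, the perverse Leray spectral sequence has an edge map
$$H^l(C)\to H^0(\bar A,\mathcal Q_B^l).$$
Its kernel $M_B^l$ is filtered by subquotients of the modules $H^p(\bar A,\mathcal Q_B^{l-p})$ with $p>0$. Put $M^l=\bigcap_{B\in\mathcal B}M_B^l\subseteq H^l(C)$.

*Step 2: every point of $\operatorname{Supp}M^l$ is isolated.* Suppose not. Then for some irreducible $V$ there is an irreducible closed curve $Y$ of characters of $H_1(A,\mathbb Z)$ such that $V\otimes\varrho\in\operatorname{Supp}M^l$ for all $\varrho\in Y$.

A branch of $Y$ at infinity writes the generic point of $Y$ as $\varrho_0t^\xi$. Here $\varrho_0$ has values in $\mathbb C[[t]]^*$, and $\xi\ne0$ is the class of $\operatorname{Re}\omega$ for an integral form $\omega$. Take $B=B(\omega)$, and regard $\omega$ as an integral form on $\bar A$.

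For each $s$, the vanishing cycles $\phi_{\omega,y}\mathcal Q^s_B$ are zero outside the finite set $f(Z(\omega))$. By perversity they are modules in degree $0$. So Lemma 4(a) applies to $Q=\mathcal Q_B^s\otimes_R^L(V\otimes\varrho_0)$.

Tensoring the local system $R$ with a character is the same as twisting its right $R$-action by that character. For characters coming from $\bar A$, this identification passes to $\mathcal Q^s_B$. Hence
$$Q\otimes t^\xi=\mathcal Q_B^s\otimes^L_R(V\otimes\varrho_0t^\xi).$$
It follows that $R\Gamma(\bar A,\mathcal Q_B^s)\otimes^L_R(V\otimes\varrho)$ has no cohomology in positive degrees at the generic point of $Y$, and so at almost every $\varrho\in Y$. By (S2) and (S1), $V\otimes\varrho\notin\operatorname{Supp}M_B^l$ for almost every $\varrho\in Y$. This contradicts $M^l\subseteq M^l_B$.

*Step 3: passage to the fibers.* For each $B\in\mathcal B$, choose a nonzero integral form $\eta$ on $\bar A$ as in Lemma 5. This is possible because the integral forms are Zariski dense.

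For $y\in Z(\eta)$, with local primitive $h$, the complex $\phi_{h\circ f\circ a}K$ is supported on the compact set $(f\circ a)^{-1}(y)$. Let $F$ run over the connected components of these finitely many fibers, and let $K_F$ be the restriction of this complex to $F$. We have $\dim A_F\le\dim B<\dim A$. So the induction hypothesis applies to $(F,K_F,j)$, whose invariants we denote by $C_F$, $h_F^l$ and $e_F$. It provides sets of pairs $\Pi_F$.

The compatibilities of vanishing cycles give
$$\bigoplus_y\phi_{\eta,y}\mathcal Q_B^l=\bigoplus_FH^l(C_F)\otimes_{\mathbb CN_F}R.\tag{2}$$
In the same way,
$$\sum_y\dim\phi_{\eta,y}\,{}^pH^lRf_*P(V)=\sum_Fh_F^l(V).$$

Let $\xi$ now be the class of $\operatorname{Re}\eta$, and apply Lemma 4(b) to the perverse sheaves ${}^pH^lRf_*P(V)$. The perverse Leray spectral sequence for $P(V)\otimes t^\xi$ degenerates, and we obtain
$$\dim H^l(A,P(V)\otimes t^\xi)=\sum_Fh^l_F(V).$$
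Specializing to $t=1$ gives
$$h^l(V)\ge\sum_Fh_F^l(V),\qquad e(V)=\sum_Fe_F(V).\tag{3}$$

*Step 4: the set $\Pi$.* By Step 2 and Lemma 1, $M^l$ has a finite-dimensional submodule with null quotient. Let $\Pi$ consist of the pairs in the sets $\Pi_F$, for all $B$ and $F$, together with the pairs $(N,U)$ such that $U^\vee$ is a composition factor of this submodule for some $l\ge k$.

For $l\ge k$ we then have $M^l\in\mathcal S(\Pi)$. The quotient $H^l(C)/M^l$ embeds in $\bigoplus_BH^0(\bar A,\mathcal Q_B^l)$, which lies in $\mathcal S(\Pi)$ by Lemma 5 and (2). This proves (a).

For the pairs in $\Pi_F$, statement (b) follows from (3), (P2) and the induction hypothesis. For a pair $(N,U)$, we have $U\in\operatorname{Supp}H^l(C)$ for some $l\ge k$. So (S2), (1) and (P1) give $h^k(U)\ge1$. If $k\ge1$, then (P1) and (P2) also give $h^0(U)-e(U)\ge1$. The functions $h^k$ and $h^0-e$ are nonnegative and additive in $V$, so (b) follows. ∎

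To obtain torsion pairs we use Wang's theorem [W, Theorem 1.3]: the rank one jump loci of a compact Kähler manifold are finite unions of torsion translates of subtori. An irreducible representation $V^0$ of $G$ with finite image is induced from a torsion character of a subgroup of finite index. Applying Wang's theorem to the corresponding cover gives:

- **(W)** Torsion characters are Zariski dense in each component of $\{\varrho:\dim H^i(X,V^0\otimes\varrho)\ge m\}$.

*Proof of Theorems 1 and 2.* Let $n=\dim X$. Take $E=X$ and $K=\mathbb C[n]$, and record the index $j$ as a subscript.

By Saito's decomposition theorem [Sa], the direct image of the constant sheaf under a holomorphic map from a compact Kähler manifold is the sum of its shifted perverse cohomology sheaves. Apply this to the map to $A$ from a finite cover that trivializes $V^0$, and twist by a character of $H_1(A,\mathbb Z)$. We find that for all semisimple $V$
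$$\dim H^i(X,V)=\sum_jh_j^{\,i-n-j}(V).\tag{4}$$
Verdier duality gives $h_j^l(V)=h_{-j}^{-l}(V^\vee)$. Also $\dim\operatorname{Hom}_N(W,V^\vee)=\dim\operatorname{Hom}_N(W^\vee,V)$. So the Proposition applies to every term of (4). It gives the estimate of Theorem 1 for a finite set of geometric pairs.

Suppose now that $G$ is torsion-free. Then $P_j(V)$ is locally isomorphic to $P_j(\mathbb C)^{\oplus\dim V}$, so $e_j(V)=e_j(\mathbb C)\dim V$. Generic vanishing on $A$ [BSS, Theorem 1.1] and (4) give $\beta_i=e_{i-n}(\mathbb C)$. Hence
$$\dim H^i(X,V)-\beta_i\dim V=\big(h^0_{i-n}(V)-e_{i-n}(V)\big)+\sum_{j\ne i-n}h_j^{\,i-n-j}(V).$$
The terms of the last sum are treated as before. For the first term, apply the Proposition with $k=1$ to $P_{i-n}(V)$ and to its dual $P_{n-i}(V^\vee)$. Then (P2) gives the upper bound and part (b) gives the lower bound. This proves the estimate of Theorem 2 for geometric pairs. The trivial subgroup cannot occur, because the left side vanishes for a general character. So all the subgroups are infinite.

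It remains to discard the pairs that are not torsion. Let $\Pi'\subseteq\Pi$ be the set of torsion pairs, and let $d(V)$ be the left side of either estimate. Only the upper bound is in question, and only for irreducible $V=V^0\otimes\varrho$.

Let $Y$ be a component through $\varrho$ of the set of $\varrho'$ with $d(V^0\otimes\varrho')\ge d(V)$. The function $\varrho'\mapsto\mu_{\Pi'}(V^0\otimes\varrho')$ is upper semicontinuous. By (W), it attains its minimum on $Y$ at a torsion character $\varrho'$. Then $V'=V^0\otimes\varrho'$ has finite image, so $\mu_\Pi(V')=\mu_{\Pi'}(V')$. Therefore
$$d(V)\le d(V')\le c\,\mu_{\Pi'}(V')\le c\,\mu_{\Pi'}(V).\qquad∎$$

The remaining theorem combines (W) with the ideal theory of $R=\mathbb CG$. For a module $M$ and a prime ideal $\mathfrak q$, let $\mathbf Q$ be the Goldie quotient ring of $R/\mathfrak q$, and put
$$r_{\mathfrak q}(M)=\operatorname{length}(M\otimes_R\mathbf Q)/\operatorname{length}\mathbf Q.$$
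If $\mathfrak q$ is the annihilator of an irreducible $V$, this equals $\dim(M\otimes_RV)/\dim V$. We use three known results.

- Stafford's continuity theorem [Go]: given $\mathfrak q$ and $\varepsilon>0$, there is an ideal $\mathfrak b\supsetneq\mathfrak q$ such that $|r_{\mathfrak p}(M)-r_{\mathfrak q}(M)|<\varepsilon$ for all primes $\mathfrak p\supseteq\mathfrak q$ not containing $\mathfrak b$.
- Every nonzero ideal in the complex group algebra of a finitely generated nilpotent group contains a nonzero central element [RS].
- An irreducible subvariety of an algebraic torus with dense torsion points is a torsion translate of a subtorus [La].

*Proof of Theorem 3.* Choose a finite complex $(C^\bullet,d)$ of free modules such that $C^\bullet\otimes_RV$ computes $H^*(X,V)$. Put $M=\operatorname{coker}d^{i-1}\oplus\operatorname{coker}d^i$ and $m'=m+\operatorname{rank}C^{i+1}$. Then $V\in\Sigma^i_m$ exactly when $\dim(M\otimes_RV)\ge m'\dim V$. We may assume that $\Sigma^i_m$ is not empty.

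Let $\mathfrak a$ be the intersection of the annihilators of the $V\in\Sigma^i_m$. By (W), we get the same ideal using only the $V$ with finite image. The ideal $\mathfrak a$ has finitely many minimal primes. Each such prime $\mathfrak q$ is the intersection of the annihilators of those finite-image $V\in\Sigma^i_m$ that it kills. The continuity theorem gives $r_{\mathfrak q}(M)\ge m'$.

Conversely, let $V$ be any irreducible representation killed by $\mathfrak q$. Put $s=\dim V$ and $k=\dim(M\otimes_RV)$. There is a map $R^k\to M^s$ that is surjective modulo the annihilator of $V$. Its cokernel $M'$ does not have $V$ in its support. If $r_{\mathfrak q}(M')$ were positive, some power of $M'/M'\mathfrak q$ would contain $R/\mathfrak q$, contrary to (S1). Hence $k\ge s\,r_{\mathfrak q}(M)\ge sm'$, and $V\in\Sigma_m^i$.

So $\Sigma^i_m$ is the union, over the minimal primes $\mathfrak q$, of the sets of irreducible representations killed by $\mathfrak q$. It remains to identify one such set.

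Dividing $G$ by the normal subgroup $\{g:g-1\in\mathfrak q\}$, we may assume that this subgroup is trivial. Let $Z$ be a torsion-free subgroup of finite index in the center. The ideal $\mathfrak q\cap\mathbb CZ$ is prime, and it is the ideal of a set of torsion characters. Its variety is therefore a torsion translate of a subtorus. If this translate were proper, $\mathfrak q$ would contain $z-1$ for some $z\ne1$. Thus $\mathfrak q\cap\mathbb CZ=0$.

Let $T$ be the torsion subgroup of $G$. Each $G$-orbit of irreducible representations of $T$ defines an idempotent of $\mathbb CT$ that is central in $R$. For exactly one such idempotent $\epsilon$ we have $1-\epsilon\in\mathfrak q$.

The ring $\epsilon R$ is prime. Indeed, $G/T$ has a bi-invariant order, and $\epsilon\mathbb CT$ has no nonzero proper $G$-stable ideal. So every nonzero ideal of $\epsilon R$ contains an element with leading term $\epsilon$, and a product of two such elements is nonzero.

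Suppose that $\epsilon\mathfrak q\neq0$, and choose a nonzero central element $x$ in it. Then $x$ is supported on the subgroup of elements with finitely many conjugates, in which $Z$ has finite index. So $x$ is integral over $\mathbb CZ$. As $x$ is not a zero divisor in $\epsilon R$, it satisfies a monic equation in $\epsilon R$ with constant term $\epsilon x_0$, where $0\ne x_0\in\mathbb CZ$. This puts $x_0$ in $\mathfrak q$, a contradiction.

Hence $\mathfrak q=(1-\epsilon)$. The irreducible representations killed by $\mathfrak q$ are thus those whose restriction to $T$ contains a fixed representation $W$ from the orbit of $\epsilon$. In the original group they form the set $\Sigma(N,W)$, where $N$ is the preimage of $T$. ∎
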